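\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tU}{\widetilde U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Surjective root vectors and finite weight multiplicities}
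\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the modules classified by Fernando and Mathieu among all simple
modules of a complex semisimple Lie algebra. A simple module is a weight module
with finite multiplicities if and only if any two opposite root vectors that act
injectively on it also act surjectively. Moreover, a finitely generated module on
which the Chevalley generators are surjective has finite length and cuspidal
composition factors. Both results come from a rigidity theorem for
$\fsl(2)$-triples in an arbitrary finite-dimensional Lie algebra.
\end{abstract}
\maketitle

\noindent\textbf{MSC 2020 Classification:} 17B10, 17B35.\\
\noindent\textbf{Keywords:} weight modules, cuspidal modules, Gelfand-Tsetlin
subalgebras, associated varieties, localization.

\tableofcontents

\section{Introduction}

Fix a complex semisimple Lie algebra $\fg$ and a Cartan subalgebra $\fh$.
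A $\fg$-module $M$ is a \emph{weight module} if it is the sum of its
$\fh$-eigenspaces $M_\lambda$. The dimensions of these spaces are the
\emph{multiplicities} of $M$. A weight module is \emph{torsion free} if no root
vector has a kernel on it. We reserve the word \emph{cuspidal} for simple
torsion free modules with finite multiplicities.

Fernando, \cite{Fe}, proved that every simple weight module with finite
multiplicities arises by parabolic induction from a cuspidal one, and that
cuspidal modules occur only in types $A$ and $C$. Mathieu, \cite{M}, classified
the cuspidal modules by means of localization and coherent families. This theory
makes constant use of an elementary consequence of the finiteness of the
multiplicities:
\begin{equation}\tag{$*$}
\text{\emph{if $e_\alpha$ and $e_{-\alpha}$ are both injective on $M$,
then both are surjective.}}
\end{equation}

Much less is known when the multiplicities are infinite. Dimitrov, Mathieu and
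Penkov, \cite{DMP}, reduced the classification to the \emph{dense} modules, whose
weights fill a coset of the root lattice. Many dense modules belong to the class
of Gelfand-Tsetlin modules of \cite{DFO}. The simple objects of this class were
described explicitly for $\fsl(3)$ by Futorny, Grantcharov and Ramirez,
\cite{FGR}, and classified for $\fsl(n)$ in \cite{KTWWY}, \cite{W}. Recently
Grantcharov, Hartwig and Nguyen, \cite{GHN}, parametrized the remaining simple
weight modules of $\fsl(3)$, in the spirit of Block's theorem for $\fsl(2)$,
\cite{Bl}.

Property $(*)$ makes sense for any module. Its usual proof breaks down on
infinite-dimensional weight spaces, but this does not exclude a larger class of
modules, possibly in other types, on which all root vectors are invertible and
Mathieu's methods apply. The purpose of this paper is to show that among simple
modules there is no such class. We prove the following three statements, none of
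which assumes that $M$ is a weight module.

\begin{itemize}
\item \emph{A simple $\fg$-module satisfies $(*)$ for all roots if and only if it
is a weight module with finite multiplicities} (Theorem \ref{thm:main}).

\item \emph{If the Chevalley generators are surjective on a finitely generated
$\fg$-module, then the module has finite length and its composition factors are
cuspidal} (Theorem \ref{thm:cusp}). If $\fg$ is simple and not of type $A$ or
$C$, such a module is therefore zero.

\item \emph{Let $(e,h,f)$ be an $\fsl(2)$-triple in any finite-dimensional Lie
algebra. If $e$ and $f$ are surjective on a finitely generated module, then they
are bijective, and $h$ and the Casimir element of the triple act locally finitely}
(Theorem \ref{thm:rank1}).
\end{itemize}

The third statement is the heart of the paper. Its difficulty is that the module
is finitely generated only over the ambient Lie algebra. Over $\fsl(2)$ it may
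have infinite rank, and no holonomicity is assumed.

We do not classify the dense modules with infinite multiplicities. What we obtain
for them is a description of how $(*)$ fails. Each such simple module has a root
whose Casimir element has no eigenvector, and whose spectrum on every nonzero
weight space is the complement of a finite set (Theorem \ref{thm:cont}).

Two earlier results are closest to ours. Mazorchuk and Zhao, \cite{MZ},
characterized simple highest weight modules by the local nilpotence of the
positive root vectors. For semisimple $\fg$ this is a situation in which $(*)$
holds vacuously. Also, Theorem \ref{thm:main} contains a criterion for finite
multiplicities in terms of root Casimir elements. For $\fsl(3)$ this criterion is
known, in a sharper form, from \cite[Corollary 1.6]{GHN}.

Several of our tools are borrowed. The use of Gabber's theorem for weight modules
goes back to \cite{Fe}. The filtrations of Section \ref{sec:torsion} are modelled
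on the Kashiwara--Malgrange filtration, and the algebra of \S\ref{sub:sqrt} on the
Gelfand-Tsetlin formulas. In \S\ref{sub:main} we use the weighting functor that
appears in Nilsson's paper \cite{N}.

Section \ref{sec:prel} fixes the notation and records the results that we quote.
Section \ref{sec:GT} studies the Gelfand-Tsetlin subalgebra of an
$\fsl(2)$-triple. Section \ref{sec:torsion} contains two lemmas that allow
surjectivity to pass to small submodules, and Section \ref{sec:rank1} deduces the
theorem on $\fsl(2)$-triples from them. In Section \ref{sec:var} we prove a
symmetry of associated varieties, which leads to the two characterization
theorems in Section \ref{sec:char}. Section \ref{sec:inf} treats modules with
infinite multiplicities and gives examples.

\section{Preliminaries}\label{sec:prel}

We work over $\C$, and ``almost all'' means ``all but finitely many''. The letter
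$\fa$ denotes an arbitrary finite-dimensional Lie algebra. We write $U=U(\fa)$
and denote the PBW filtration by $U^{(d)}$, so that $\gr U=S(\fa)$.

Suppose that $x\in\fa$ and $\ad x$ is nilpotent. Then the powers of $x$ form an
Ore set, and in any module the vectors killed by a power of $x$ form a submodule.
Hence $x$ is either injective or locally nilpotent on a simple module.

For the semisimple Lie algebra $\fg$ we denote by $\Delta$, $Q$ and $W$ the root
system, the root lattice and the Weyl group. For $\alpha\in\Delta$ we fix an
$\fsl(2)$-triple $(e_\alpha,h_\alpha,e_{-\alpha})$, which spans a subalgebra
$\fs_\alpha$.

\begin{theorem}[Generic freeness; see {\cite[\S 2.6]{Di}, \cite[\S 9.4]{MR}}]
\label{thm:free}
Let $D$ be a finitely generated commutative domain over $\C$. Let $A$ be a
$\Z_{\geq0}$-filtered algebra such that $\gr A$ is commutative and finitely
generated. If $N$ is a finitely generated $D\otimes A$-module, then $N[d^{-1}]$
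is free over $D[d^{-1}]$ for some nonzero $d\in D$.
\end{theorem}

The \emph{associated variety} $\cV(M)\subset\fa^*$ of a finitely generated
$U$-module is the support of $\gr M$ for a good filtration. For a submodule $M'$
we have $\cV(M)=\cV(M')\cup\cV(M/M')$. If $M=Um$, then $\cV(M)$ is the zero set
of $\gr\Ann(m)$.

\begin{theorem}[Gabber, \cite{Ga}]\label{thm:gabber}
The ideal of each irreducible component of $\cV(M)$ is closed under the Poisson
bracket of $S(\fa)$.
\end{theorem}

\begin{theorem}[Fernando, {\cite[Theorems 4.18 and 5.2]{Fe}}; see also
{\cite[\S1]{M}}]\label{thm:fernando}
\leavevmode
\begin{itemize}
\item[(i)] Let $L$ be a simple weight $\fg$-module with finite multiplicities.
There are a parabolic subalgebra $\fl\oplus\fu$, with Levi factor
$\fl\supset\fh$ and nilradical $\fu$, and a nonzero $\fl$-submodule of $L^{\fu}$
on which all root vectors of $\fl$ are injective.
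\item[(ii)] If $\fg$ has a cuspidal module, then all simple ideals of $\fg$ are
of type $A$ or $C$.
\end{itemize}
\end{theorem}

\subsection{Index of notations}
\begin{itemize}
\item \S\ref{sub:highest}. $\fs$; $\Omega$; $\Gamma$; $c_z$; $R$; $R_j$;
$p\cdot a$; $q_j$; $p_n$.
\item \S\ref{sub:sqrt}. $K$; $s$; $\tU$; $\tU_j$.
\item \S\ref{sec:var}. $w$.
\item \S\ref{sub:main}. $\Omega_\alpha$; discrete and continuous roots.
\end{itemize}

\section{The Gelfand-Tsetlin subalgebra of an $\fsl(2)$-triple}\label{sec:GT}

\subsection{The algebra of highest vectors}\label{sub:highest}

Until the end of Section \ref{sec:var} we fix a subalgebra $\fs\simeq\fsl(2)$ of
$\fa$ with standard basis $e,h,f$. Put
$$
\Omega=(h+1)^2+4fe=(h-1)^2+4ef,\qquad \Gamma=\C[h,\Omega].
$$
The polynomial ring $\Gamma$ is the Gelfand-Tsetlin subalgebra of $\fs$. For
$z\in\C$ let
$$
c_z=\Omega-(h-z)^2 ,
$$
an irreducible element of $\Gamma$. We have $c_{-1}=4fe$ and $ec_z=c_{z+2}e$.
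Consequently, if $e$ and $f$ are bijective on a module, then so is $c_z$ for
every odd integer $z$.

\begin{definition}
A $U$-module is \emph{$\fs$-cuspidal} if $\Gamma$ acts locally finitely on it and
$e$, $f$ act bijectively.
\end{definition}

\begin{remark}\label{rem:subq}
An injective locally finite operator is bijective on every invariant subspace,
and hence on every subquotient. Apply this to $ef$ and $fe$. It follows that
``bijectively'' may be replaced by ``injectively'' in the definition, and that
subquotients of $\fs$-cuspidal modules are $\fs$-cuspidal.
\end{remark}

Let $R$ be the centralizer of $e$ in $U$. It is graded by the eigenvalues of
$\ad h$, say $R=\bigoplus_{j\geq0}R_j$, and $R_0$ is the centralizer of $\fs$.
The algebras $\gr R=S(\fa)^e$ and $\gr R_0=S(\fa)^{\fs}$ are finitely generated,
by the theorems of Weitzenb\"ock and Hilbert. So $R$ and $R_0$ are noetherian,
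and each $R_j$ is a finitely generated left $R_0$-module. Note that $\Gamma$ is
central in $R_0[h]$.

For $p=\sum p_{ik}x^iy^k\in\C[x,y]$ and $a\in U$ write
$p\cdot a=\sum p_{ik}\Omega^ia\Omega^k$. Define
$$
q_j=(x-y)^2-2j^2(x+y)+j^4,\qquad p_n=(x-y)\,q_1\cdots q_n .
$$
The polynomial $q_j$ is symmetric, and
\begin{equation}\label{eq:q}
q_j(x,s^2)=\bigl(x-(s+j)^2\bigr)\bigl(x-(s-j)^2\bigr).
\end{equation}

Part (iii) of the next lemma is a form of Kostant's theorem on tensor products,
\cite{Ko}.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{itemize}
\item[(i)] For $a\in U^{(d)}$ there is $\ell\geq0$ such that
$e^\ell a=\sum_i r_ih^i$ with $r_i\in R\cap U^{(d+\ell-i)}$. The powers of $h$
are left linearly independent over $R$.
\item[(ii)] If $r\in R_j$ and $j\geq1$, then $q_j\cdot r\in R_{j-2}\,e$, where
$R_{-1}=0$.
\item[(iii)] For every $a\in U$ we have $p_n\cdot a=0$ for some $n$.
\item[(iv)] The centralizer of $\Gamma$ in $U$ is $R_0[h]$.
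\end{itemize}
\end{lemma}

\begin{proof}
(i) The derivation $\delta=\ad e$ is locally nilpotent and preserves the
filtration. For $r\in R$ we have $\delta^n(rh^n)=n!(-2)^nre^n$. Since $U$ is a
domain, this gives the linear independence. Now suppose that $\delta^{n+1}(a)=0$
and put $r=\delta^n(a)\in R\cap U^{(d)}$. The element
$$
e^na-\frac{rh^n}{n!(-2)^n}\in U^{(d+n)}
$$
is killed by $\delta^n$, and the claim follows by induction on $n$.

(ii) If $be\in R$, then $[e,b]e=0$, so $b\in R$. Thus
$R_j\cap Ue=R_{j-2}\,e$. The left ideal $Ue$ is stable under right multiplication
by $\Gamma$. From $\Omega=(h+1)^2+4fe$, $er=re$ and $hr=r(h+j)$ we obtain
\begin{equation}\label{eq:mod}
p\cdot r\equiv r\,p\bigl((h+1+j)^2,(h+1)^2\bigr)\pmod{Ue}
\end{equation}
for all $p\in\C[x,y]$. For $p=q_j$ the right hand side vanishes by \eqref{eq:q}.

(iii) We have $(x-y)\cdot R_0=0$, so (ii) and induction give $p_j\cdot R_j=0$.
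Since $e$ and $h$ commute with $\Omega$, the claim follows from (i).

(iv) Let $a$ commute with $\Gamma$ and write $e^\ell a=\sum r_ih^i$. By linear
independence, each $r_i$ lies in $R_{2\ell}$ and commutes with $\Omega$. Suppose
that $r\in R_j$ commutes with $\Omega$ and $j>0$. Then \eqref{eq:mod} with
$p=x-y$ gives $r\,(2j(h+1)+j^2)\in Ue$. By the PBW theorem $U/Ue$ is a free right
$\C[h]$-module, so $r\in R_{j-2}\,e$. Repeating this argument we find
$r_i\in R_0e^\ell$, whence $a\in R_0[h]$.
\end{proof}

\begin{corollary}\label{cor:finite}
In any $U$-module the $\Gamma$-finite vectors form a submodule.
\end{corollary}

\begin{proof}
Let $a$ be an eigenvector of $\ad h$ with $p_n\cdot a=0$. Since $p_n$ is monic in
$x$, we have $\Gamma am\subset\sum_{i\leq 2n}\Omega^ia\Gamma m$ for every vector
$m$.
\end{proof}

\subsection{A square root of the Casimir element}\label{sub:sqrt}

Let $K=\C(s)$, regarded as a $\C[\Omega]$-algebra through $\Omega\mapsto s^2$.
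The space
$$
\tU=K\otimes_{\C[\Omega]}U
$$
is a $(K,U)$-bimodule.

\begin{proposition}\label{prop:tU}
The bimodule structure extends to an algebra structure on $\tU$ with the
following properties.
\begin{itemize}
\item[(i)] The elements $s$ and $h$ commute, and $\ad s$, $\ad h$ are
diagonalizable with integer eigenvalues.
\item[(ii)] The centralizer of $s$ and $h$ is $K\otimes_{\C[\Omega]}R_0[h]$.
\item[(iii)] $\tU$ is left noetherian.
\end{itemize}
\end{proposition}

\begin{proof}
Right multiplication by $\Omega$ is $K$-linear. The roots of $p_n(s^2,y)$ are the
elements $(s-j)^2$ with $|j|\leq n$, and these are distinct in $K$. Lemma
\ref{lem:R}(iii) therefore gives
$$
\tU=\bigoplus_{j\in\Z}\tU_j,\qquad
\tU_j=\{u\in\tU\mid u\Omega=(s-j)^2u\}.
$$
For $u\in\tU_j$ and $\varphi\in K$ set $u*\varphi=\varphi(s-j)u$. This right
action of $K$ extends that of $\C[\Omega]$. Hence the formula
$$
u\,(\varphi\otimes a)=(u*\varphi)a
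$$
defines a product on $\tU$. It is left $K$-linear and right $U$-linear, and it
satisfies $u(\varphi v)=(u*\varphi)v$. For $u\in\tU_j$ and $v\in\tU_k$ we get
$(uv)\Omega=u\bigl((s-k)^2v\bigr)=(s-j-k)^2uv$, so $uv\in\tU_{j+k}$. It follows
that $(uv)*\varphi=u(v*\varphi)$, and therefore the product is associative. The
natural maps from $K$ and $U$ to $\tU$ are algebra homomorphisms.

The operator $\ad s$ acts on $\tU_j$ by $j$, and $h\in\tU_0$. Thus $\ad h$ is the
$K$-linear extension of $\ad h$ on $U$, which proves (i). An element commuting
with $s$ and $h$ commutes with $\Gamma$. Since $K$ is flat over $\C[\Omega]$,
(ii) follows from Lemma \ref{lem:R}(iv).

The substitution $s\mapsto -s$ in the first tensor factor interchanges $\tU_j$
and $\tU_{-j}$ and is compatible with $*$. So it is an automorphism of $\tU$. Its
fixed ring is $U'=\C(\Omega)\otimes_{\C[\Omega]}U$, and $\tU=U'\oplus U's$. Every
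element of $U'$ has the form $\varphi^{-1}a$ with $\varphi\in\C[\Omega]$ and
$a\in U$, so each left ideal of $U'$ is generated by its intersection with $U$.
Hence $U'$ and $\tU$ are left noetherian.
\end{proof}

\section{Quotients with bounded torsion}\label{sec:torsion}

\begin{definition}
Let $t$ be an operator on a space $P$. The \emph{$t$-torsion} of $P$ is the set
of vectors killed by a power of $t$. It is \emph{bounded} if a single power of
$t$ kills it. The same terms are used for an ideal of a commutative ring acting
on $P$.
\end{definition}

Bounded torsion is preserved by extensions. More generally, let $P$ be the union
of a chain $0=P_0\subset P_1\subset\cdots$ of invariant subspaces. If all layers
$P_k/P_{k-1}$ have bounded torsion and almost all have none, then $P$ has bounded
torsion.

\begin{lemma}\label{lem:descent}
Let $t$ be a surjective operator on $M$, and let $N$ be an invariant subspace. If
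$M/N$ has bounded $t$-torsion, then $tN=N$.
\end{lemma}

\begin{proof}
Let $t^k$ kill the torsion of $M/N$. Write $v\in N$ as $v=t^{k+1}u$. Then
$t^ku\in N$.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $B$ be a left noetherian algebra and $\theta\in B$. Assume that
$B=\bigoplus_{n\in\Z}B_n$, where $B_n=\{b\mid[\theta,b]=nb\}$. Let $M$ be a
$B$-module generated by a finite set $X$. Then $B_0$ is left noetherian and the
following hold.
\begin{itemize}
\item[(i)] $M/B_0X$ has bounded $(\theta-z)$-torsion for every $z\in\C$.
\item[(ii)] If $\zeta$ is central in $B$, then $M/B_0X$ has no
$(\zeta-z)$-torsion for almost all $z\in\C$.
\end{itemize}
\end{lemma}

\begin{proof}
A $B_0$-submodule $I$ of $B_n$ satisfies $BI\cap B_n=I$. So every $B_n$ is a
noetherian $B_0$-module. Next let $I$ be a graded left ideal of $B_{\geq0}$.
Choose finitely many homogeneous elements of $I$ that generate $BI$, all of
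degree at most $d$. Over $B_{\geq0}$ they generate a left ideal containing $I_n$
for all $n\geq d$. Hence $I$ is finitely generated. Thus graded submodules of
finitely generated graded $B_{\geq0}$-modules are finitely generated. The same
holds for $B_{\leq0}$.

Put $F_n=\sum_{0\leq i\leq n}B_iX$ and $G_n=\sum_{i\geq-n}B_iX$. Then
$$
B_0X=F_0\subset F_1\subset\cdots,\qquad
\bigcup_nF_n=G_0\subset G_1\subset\cdots,\qquad \bigcup_nG_n=M.
$$
The spaces $P^+=\bigoplus_{n\geq0}F_n/F_{n-1}$ and
$P^-=\bigoplus_{n\geq0}G_n/G_{n-1}$ are graded modules over $B_{\geq0}$ and
$B_{\leq0}$ respectively, generated by the images of $X$.

The $\C[\theta]$-finite vectors of $P^\pm$ form a graded submodule. It is
generated by finitely many homogeneous generalized eigenvectors, say with
eigenvalues $z_i$ and lying in the layers $n_i$. The eigenvalues of $\theta$ on
the $n$th layer are then among the numbers $z_i\pm(n-n_i)$. So a given $z$ occurs
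in only finitely many layers. Each layer is a noetherian $B_0$-module and
$\theta$ is central in $B_0$, so each layer has bounded $(\theta-z)$-torsion.
This proves (i).

For (ii), the same argument shows that $\zeta$ has only finitely many eigenvalues
on $P^+\oplus P^-$.
\end{proof}

The element $\Omega$ does not define a grading of $U$, so the next lemma needs a
different filtration.

\begin{lemma}\label{lem:points}
Let $M$ be a $U[e^{-1}]$-module generated by a finite set $X$, and let
$N=R_0[h]X$. Then $M/N$ has bounded $\fq$-torsion for every maximal ideal $\fq$
of $\Gamma$.
\end{lemma}

\begin{proof}
For $k\geq0$ define
$$
F_k=\sum_{j\geq0,\ n\in\Z,\ j+|n|\leq k}e^nR_jN .
$$
These are finitely generated $R_0[h]$-modules, and $F_0=N$. Their union is $M$ by
Lemma \ref{lem:R}(i). Let $P=\bigoplus_{k\geq0}F_k/F_{k-1}$.

The elements of $R_j$ induce operators of degree $j$ on $P$, and $h$ induces an
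operator of degree $0$. The maps $e^{\pm1}\colon F_k\to F_{k+1}$ induce operators
$\xi_\pm$ of degree $1$. They commute with $R$ and with each other, and
$[h,\xi_\pm]=\pm2\xi_\pm$. So $P$ is a module over the Ore extension of the
polynomial ring $R[\xi_+,\xi_-]$ by $h$. This algebra is noetherian and $P$ is
generated by $X$, so $P$ is a noetherian module.

The product $\xi_+\xi_-$ acts on $P$ by zero. The element $e\in R_2$, which acts
with degree $2$, also acts by zero, because $eF_k\subset F_{k+1}$. By Lemma
\ref{lem:R}(ii), $q_j\cdot r$ acts by zero for all $r\in R_j$. Suppose that
$v\in P$ is a generalized eigenvector of $(h,\Omega)$ with eigenvalue
$(\lambda,\sigma^2)$. By \eqref{eq:q}, the space $\xi_\pm^nR_jv$ lies in the sum
of the generalized eigenspaces with eigenvalues
\begin{equation}\label{eq:eigen}
\bigl(\lambda+j\pm2n,\ (\sigma+j)^2\bigr)\quad\text{and}\quad
\bigl(\lambda+j\pm2n,\ (\sigma-j)^2\bigr).
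\end{equation}

In particular the $\Gamma$-finite vectors of $P$ form a graded submodule $T$. It
is generated by finitely many homogeneous generalized eigenvectors $v_i$, of
degrees $k_i$ say. The degree $k$ part of $T$ is the sum of the spaces
$\xi_\pm^nR_j\C[h]v_i$ with $j+n=k-k_i$. For a fixed $i$, only finitely many
pairs $(j,n)$ make one of the eigenvalues \eqref{eq:eigen} equal to the point
$\fq$. Hence almost all layers $F_k/F_{k-1}$ have no $\fq$-torsion. Every layer
has bounded $\fq$-torsion, because it is noetherian over $R_0[h]$ and $\Gamma$ is
central in that algebra.
\end{proof}

\section{Modules on which $e$ and $f$ are surjective}\label{sec:rank1}

\begin{lemma}\label{lem:nilp}
Let $P$ be an $\fs$-module on which one of $e$, $f$ is locally nilpotent and the
other is surjective. Then $P=0$.
\end{lemma}

\begin{proof}
By symmetry assume that $e$ is locally nilpotent. Let $v\in\ker e$ and write
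$v=fu$. Applying $e^j$ gives
\begin{equation}\label{eq:nilp}
j(h-j+1)e^{j-1}u=-fe^ju\qquad(j\geq1).
\end{equation}
By descending induction on $j$, all vectors $e^ju$ are $\C[h]$-finite. In
particular $u$ and $v$ are.

If $P\neq0$, then $h$ therefore has an eigenvector on $\ker e$. Let $v$ be any
such eigenvector, with eigenvalue $\lambda$. We may take $u$ in the generalized
eigenspace of $\lambda+2$. Let $j\geq1$ be minimal with $e^ju=0$. By
\eqref{eq:nilp}, the nonzero vector $e^{j-1}u\in\ker e$ has eigenvalue $j-1$. So
$\lambda+2j=j-1$, that is, $\lambda=-j-1$. Thus all eigenvalues of $h$ on
$\ker e$ are negative integers. But $j-1\geq0$ is one of them, a contradiction.
\end{proof}

We can now prove the rigidity theorem.

\begin{theorem}\label{thm:rank1}
Let $\fa$ be a finite-dimensional Lie algebra containing
$\fs=\langle e,h,f\rangle\simeq\fsl(2)$, and let $M$ be a finitely generated
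$\fa$-module. If $eM=fM=M$, then $M$ is $\fs$-cuspidal.
\end{theorem}

\begin{proof}
Let $X$ be a finite generating set of $M$ and let $N=R_0[h]X$. Any given vector
can be included in $X$. So in Steps 2 and 3 it suffices to prove the assertion
for $N$.

\medskip\noindent\emph{Step 1. The operators $e$ and $f$ are bijective.}
Define submodules $0=M_0\subset M_1\subset\cdots$ by letting $M_{i+1}/M_i$ be the
$e$-torsion of $M/M_i$ for even $i$, and its $f$-torsion for odd $i$. The chain
stabilizes at a submodule $M'$. Both $e$ and $f$ are injective on $M/M'$, and
therefore surjective on $M'$. If $M'\neq0$, the last nonzero layer of the chain
is a quotient of $M'$ that contradicts Lemma \ref{lem:nilp}. So $M'=0$. It
follows that $c_z$ is bijective on $M$ for all odd $z$.

\medskip\noindent\emph{Step 2. $M$ is a torsion $\Gamma$-module.}
Consider the $\tU$-module
$$
\widetilde M=\tU\otimes_UM=K\otimes_{\C[\Omega]}M,
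$$
which is generated by the image of $X$. Put $\theta=s+h$. Since
$c_z=(\theta-z)(s-h+z)$, the element $\theta-z$ is surjective on $\widetilde M$
for all odd $z$.

Let $B$ be the centralizer of $\theta$ in $\tU$. By Proposition \ref{prop:tU} and
Lemmas \ref{lem:graded}(i) and \ref{lem:descent}, the algebra $B$ is left
noetherian and $\theta-z$ is surjective on $BX$ for all odd $z$. Now grade $B$ by
$\ad h$. The element $\theta$ is central in $B$, and the part of degree zero is
$K\otimes_{\C[\Omega]}R_0[h]$. By Lemmas \ref{lem:graded}(ii) and
\ref{lem:descent}, $\theta-z$ is surjective on $K\otimes_{\C[\Omega]}N$ for
almost all odd $z$.

By Theorem \ref{thm:free}, $N[\gamma^{-1}]$ is free over $\Gamma[\gamma^{-1}]$
for some nonzero $\gamma\in\Gamma$. Suppose that it is nonzero. Then
$K\otimes_{\C[\Omega]}N[\gamma^{-1}]$ is a nonzero free module over
$K[h][\gamma^{-1}]$. So $h+s-z$ is a unit of this ring, and hence divides
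$\gamma$ in $K[h]$, for infinitely many $z$. This is impossible. Thus
$N[\gamma^{-1}]=0$.

\medskip\noindent\emph{Step 3. $\Gamma$ acts locally finitely on $M$.}
The ideal $I=\Ann_\Gamma N=\Ann_\Gamma X$ is nonzero by Step 2. Suppose that it
has infinite codimension. Then some minimal prime $\fp$ over $I$ defines a curve
$Z$ in the plane $\operatorname{Specm}\Gamma$. We have $N_{\fp}\neq0$, and $\fp$
acts nilpotently on $N_{\fp}$. So $N/\fp N$ is not a torsion
$\Gamma/\fp$-module. Theorem \ref{thm:free} now gives
\begin{equation}\label{eq:fibre}
N/\fq N\neq0\quad\text{for almost all }\fq\in Z.
\end{equation}

Take an irreducible curve above $Z$ in the plane with coordinates $h$ and
$s=\sqrt\Omega$. One of the functions $h\pm s$ is nonconstant on it, and so takes
almost all odd values. Hence $Z$ contains infinitely many points at which some
$c_z$ with $z$ odd vanishes. Choose such a point $\fq$ satisfying
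\eqref{eq:fibre}, and let $c=c_z\in\fq$.

Let $v\in M$ and $c^nv\in N$. By Step 2, $\gamma v=0$ for some nonzero
$\gamma\in\Gamma$. Since $c$ is irreducible and is injective on $M$, we may
assume that $\gamma$ is prime to $c$. The class of $v$ in $M/N$ is killed by the
ideal $(\gamma,c^n)$, which has finite codimension. So $\Gamma$ acts locally
finitely on the $c$-torsion of $M/N$. Consequently the $c$-torsion of the
localization $(M/N)_{\fq}$ is isomorphic to the $\fq$-torsion of $M/N$. The
latter is bounded by Lemma \ref{lem:points}. As $c$ is surjective on $M_{\fq}$,
Lemma \ref{lem:descent} gives $cN_{\fq}=N_{\fq}$. This contradicts
\eqref{eq:fibre}.
\end{proof}

\section{Associated varieties of $\fs$-cuspidal modules}\label{sec:var}

Let $w=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$. This automorphism of $\fa$ sends
$e,h,f$ to $-f,-h,-e$. It need not preserve the isomorphism class of an
$\fs$-cuspidal module, but it does preserve its associated variety.

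\begin{proposition}\label{prop:sym}
Let $M$ be a finitely generated $\fs$-cuspidal $\fa$-module. Then the elements
$h$ and $ef$ of $S(\fa)$ vanish on $\cV(M)$, and $\cV(M)$ is stable under $w$.
\end{proposition}

\begin{proof}
Since $M$ is noetherian, it has a finite filtration whose layers are generated by
eigenvectors of $\Gamma$. By Remark \ref{rem:subq} we may assume that $M=Um$,
with $hm=\lambda m$ and $\Omega m=\omega m$. Taking symbols of these two
relations proves the first assertion.

The span $C$ of the vectors $e^km$, $k\in\Z$, is an $\fs$-submodule, because
$fe^km=(fe)e^{k-1}m$ is a multiple of $e^{k-1}m$. So its annihilator $J\subset U$
is stable under $\ad\fs$, and hence under $w$.

Let $a\in U^{(d)}$ annihilate $m$, and let $\bar a$ be its class in $S^d(\fa)$.
Write $e^\ell a=\sum r_ih^i$ as in Lemma \ref{lem:R}(i), and put
$r=\sum\lambda^ir_i$. Then $rm=0$. The class of $r$ in $S^{d+\ell}(\fa)$ is
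congruent to $e^\ell\bar a$ modulo $h$. Since $r$ commutes with $e$, it kills all
of $C$. Therefore $w(r)\in J$, and in particular $w(r)m=0$. It follows that
$f^\ell w(\bar a)$ vanishes on $\cV(M)$. The same argument with $e$ and $f$
interchanged shows that $e^{\ell'}w(\bar a)$ vanishes on $\cV(M)$ for some
$\ell'$.

Let $Y$ be an irreducible component of $\cV(M)$. If $e$ or $f$ is not identically
zero on $Y$, we conclude that $w(\bar a)$ vanishes on $Y$. Otherwise the ideal of
$Y$ contains $e$ and $f$. By Theorem \ref{thm:gabber} it is then stable under
$\ad e$ and $\ad f$, hence under $w$, and again $w(\bar a)$ vanishes on $Y$. So
$w$ preserves the ideal of $\cV(M)$.
\end{proof}

\section{Characterizations of modules with finite multiplicities}\label{sec:char}

\subsection{Cuspidal modules}

\begin{lemma}\label{lem:null}
Let $M$ be a finitely generated $\fg$-module on which $\fh$ acts locally
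finitely. Assume that $e_\alpha e_{-\alpha}\in S(\fg)$ vanishes on $\cV(M)$ for
every root $\alpha$. Then the generalized weight spaces of $M$ are
finite-dimensional.
\end{lemma}

\begin{proof}
Use the good filtration defined by a finite-dimensional $\fh$-stable generating
subspace. Its terms are $\fh$-stable. So $\fh$ vanishes on $\cV(M)$, and $\gr M$
is graded by generalized weights.

Let $Y$ be an irreducible component of $\cV(M)$. Let $\Psi$ be the set of roots
$\alpha$ such that $e_\alpha$ vanishes on $Y$. By assumption
$\Psi\cup(-\Psi)=\Delta$, and $\Psi$ is closed by Theorem \ref{thm:gabber}. Hence
$\Psi$ contains a system of positive roots, \cite[VI.1.7]{Bo}. Every nonconstant
monomial of weight zero has a factor in $\fh$ or a positive root vector as a
factor, so it vanishes on $Y$.

Thus the augmentation ideal of the finitely generated algebra $S(\fg)^{\fh}$ acts
nilpotently on $\gr M$. Each weight component of $\gr M$ is finitely generated
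over $S(\fg)^{\fh}$, and is therefore finite-dimensional.
\end{proof}

In the following theorem the main case is $\fa=\fg$ with $\Phi$ a base of
$\Delta$.

\begin{theorem}\label{thm:cusp}
Let $\fg$ be a semisimple subalgebra of a finite-dimensional Lie algebra $\fa$,
and let $\Phi\subset\Delta$ be a set of roots whose reflections generate $W$. Let
$M$ be a finitely generated $\fa$-module on which $e_\alpha$ and $e_{-\alpha}$
are surjective for all $\alpha\in\Phi$. Then the following hold.
\begin{itemize}
\item[(i)] Every finitely generated $\fg$-submodule of $M$ has finite length, and
its composition factors are cuspidal.
\item[(ii)] All root vectors of $\fg$ are bijective on $M$.
\item[(iii)] If $M\neq0$, then all simple ideals of $\fg$ are of type $A$ or $C$.
\end{itemize}
\end{theorem}

\begin{proof}
First note that $W\Phi=\Delta$. Indeed, for each orbit of roots there is a
character of $W$ equal to $-1$ on the corresponding reflections and to $1$ on all
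other reflections. So each orbit meets $\Phi$. Since the lattice spanned by
$\Phi$ is $W$-stable, it equals $Q$.

By Theorem \ref{thm:rank1}, $M$ is $\fs_\alpha$-cuspidal for all
$\alpha\in\Phi$. By Remark \ref{rem:subq}, so is any finitely generated
$\fg$-submodule $M'$. The elements $h_\alpha$, $\alpha\in\Phi$, span $\fh$, so
$\fh$ acts locally finitely on $M'$. Apply Proposition \ref{prop:sym} to $M'$ and
the triples $\fs_\alpha\subset\fg$, $\alpha\in\Phi$. It shows that the set of
roots $\beta$ for which $e_\beta e_{-\beta}$ vanishes on $\cV(M')$ contains
$\Phi$ and is $W$-stable. So this set is $\Delta$. By Lemma \ref{lem:null}, the
generalized weight spaces of $M'$ are finite-dimensional.

The operators $e_{\pm\alpha}$, $\alpha\in\Phi$, are bijective on every
subquotient of $M'$. So the multiplicities of a subquotient are constant on the
cosets of $Q$. Only finitely many cosets occur, and hence $M'$ has finite length.

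A composition factor $L$ of $M'$ is a weight module with finite multiplicities,
whose weights fill a coset $\lambda+Q$. Suppose that some $e_\beta$ is locally
nilpotent on $L$. Then for arbitrarily large $k$ there is a nonzero
$v\in L_{\lambda+k\beta}$ with $e_\beta v=0$. We have
$$
e_\beta^ke_{-\beta}^kv=k!\prod_{i=k+1}^{2k}\bigl(\lambda(h_\beta)+i\bigr)\,v ,
$$
which is nonzero for large $k$. So the Casimir element of $\fs_\beta$ has the
eigenvalue $(\lambda(h_\beta)+2k+1)^2$ on $L_\lambda$ for infinitely many $k$.
This is impossible, and therefore $L$ is cuspidal.

This proves (i). Root vectors are bijective on cuspidal modules, so (ii) follows.
Part (iii) follows from Theorem \ref{thm:fernando}(ii).
\end{proof}

\subsection{Arbitrary simple modules}\label{sub:main}

Denote by $\Omega_\alpha$ the element $\Omega$ attached to $\fs_\alpha$.

\begin{definition}
Let $M$ be a simple weight $\fg$-module. A root $\alpha$ is \emph{discrete} for
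$M$ if $\Omega_\alpha$ has an eigenvector in $M$. Otherwise it is
\emph{continuous}.
\end{definition}

By Corollary \ref{cor:finite}, $\alpha$ is discrete if and only if
$\Omega_\alpha$ acts locally finitely on $M$. A weight vector killed by
$e_\alpha$ or by $e_{-\alpha}$ is an eigenvector of $\Omega_\alpha$. So if
$\alpha$ is continuous, both $e_\alpha$ and $e_{-\alpha}$ are injective.

We now come to the main theorem.

\begin{theorem}\label{thm:main}
For a simple module $M$ over a semisimple Lie algebra $\fg$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is a weight module with finite multiplicities.
\item[(ii)] For every root $\alpha$, if $e_\alpha$ and $e_{-\alpha}$ are both
injective on $M$, then both are surjective.
\item[(iii)] $M$ is a weight module for which all roots are discrete.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows by comparing the dimensions of the
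weight spaces.

Assume (iii). For each root $\alpha$, the module $M$ is generated by a common
eigenvector of $h_\alpha$ and $\Omega_\alpha$. Hence $e_\alpha e_{-\alpha}$
vanishes on $\cV(M)$, and Lemma \ref{lem:null} gives (i).

Assume (ii). Let $\Delta_0$ be the set of roots $\alpha$ for which $e_\alpha$ and
$e_{-\alpha}$ are both injective on $M$. For $\alpha\in\Delta_0$ the module $M$
is $\fs_\alpha$-cuspidal, by Theorem \ref{thm:rank1}. For $\alpha\notin\Delta_0$
one of $e_{\pm\alpha}$ is locally nilpotent. To obtain (iii) it therefore
suffices to find a weight vector in $M$.

\medskip\noindent\emph{Step 1. An auxiliary weight module.}
Choose $0\neq m\in M$ whose annihilator $\fp$ in $U(\fh)$ is maximal among the
annihilators of nonzero vectors. Then $\fp$ is prime. Let $F$ be an algebraic
closure of the field of fractions of $U(\fh)/\fp$, and let
$\lambda\colon\fh\to F$ be the natural map. For $\mu\in\lambda+Q$ let $F_\mu$ be
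the field $F$ with $U(\fh)$ acting through $\mu$. Put
$$
\mathcal M=\bigoplus_{\mu\in\lambda+Q}\mathcal M_\mu,\qquad
\mathcal M_\mu=F_\mu\otimes_{U(\fh)}M .
$$
An element $u\in U(\fg)$ of weight $\nu$ maps $\mathcal M_\mu$ to
$\mathcal M_{\mu+\nu}$ by $1\otimes v\mapsto1\otimes uv$. This makes $\mathcal M$
a weight module over $F\otimes\fg$.

The module $\mathcal M$ is nonzero. Indeed, $M=\sum_\nu U(\fg)_\nu m$, and each
summand is killed by a translate of $\fp$. A translate different from $\fp$ has
the same height as $\fp$, so it is not contained in $\fp$. Hence the localization
$M_{\fp}$ is killed by $\fp$. It contains the nonzero image of $m$, and therefore
$\mathcal M_\lambda\neq0$.

Let $L$ be a simple subquotient of $\mathcal M$. A root vector that is locally
nilpotent on $M$ is locally nilpotent on $L$. For $\alpha\in\Delta_0$ the element
$\Omega_\alpha$ is locally finite on $M$, and hence on $L$. So all roots are
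discrete for $L$. The field $F$ is abstractly isomorphic to $\C$, so the
implication (iii)$\Rightarrow$(i) and Theorem \ref{thm:fernando} hold over $F$.
Thus $L$ has finite multiplicities.

\medskip\noindent\emph{Step 2. The weight $\lambda$ takes its values in $\C$.}
Let $\fl$ and $\fu$ be given by Theorem \ref{thm:fernando}(i) for $L$. If
$\alpha$ is a root of $\fl$, then neither of $e_{\pm\alpha}$ is locally nilpotent
on $L$, so $\alpha\in\Delta_0$. Then $h_\alpha$ is locally finite on $M$, so
$\fp$ contains a nonzero polynomial in $h_\alpha$. Hence
$\lambda(h_\alpha)\in\C$.

Next let $H\in\fh$ be central in $\fl$. The center $Z(\fg)$ of $U(\fg)$ acts on
$M$ by complex scalars, and it acts on $L$ by the same scalars. On $L^{\fu}$ it
acts through the Harish-Chandra homomorphism $Z(\fg)\to Z(\fl)$, and $Z(\fl)$ is
integral over the image of this map. So the eigenvalues of $H$ on $L^{\fu}$ are
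algebraic over $\C$, that is, they lie in $\C$. The weights of $L^{\fu}$ belong
to $\lambda+Q$, and therefore $\lambda(H)\in\C$.

The elements considered span $\fh$. Thus $\fp$ is a maximal ideal and $m$ is a
weight vector.
\end{proof}

In particular, the classification in \cite{Fe} and \cite{M} is a complete list of
the simple $\fg$-modules with property $(*)$.

\section{Modules with infinite multiplicities}\label{sec:inf}

\subsection{Continuous roots}

\begin{theorem}\label{thm:cont}
Let $M$ be a simple weight $\fg$-module whose multiplicities are not all finite.
\begin{itemize}
\item[(i)] $M$ has a continuous root. If $M$ is torsion free, then the
reflections in the discrete roots generate a proper subgroup of $W$. In that case
every base of $\Delta$ contains a continuous root.
\item[(ii)] Let $\alpha$ be a continuous root and $\lambda$ a weight of $M$.
There is a finite set $E\subset\C$ such that
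$$
(\Omega_\alpha-\omega)M_\mu\neq M_\mu\qquad\text{for all }
\mu\in\lambda+\Z\alpha\text{ and }\omega\in\C\setminus E.
$$
In particular, $e_{-\alpha}e_\alpha$ is injective but not surjective on $M_\mu$
for almost all $\mu\in\lambda+\Z\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The first assertion follows from Theorem \ref{thm:main}. If $M$ is torsion
free and $\alpha$ is discrete, then $e_{\pm\alpha}$ are bijective by Remark
\ref{rem:subq}. So the second assertion follows from Theorem \ref{thm:cusp}.

(ii) We use the notation of Section \ref{sec:GT} for $\fa=\fg$ and
$\fs=\fs_\alpha$. Let $A$ be the centralizer of $\fh$ in $R_0$. The algebra
$\gr A=S(\fg)^{\fh+\fs}$ is finitely generated. Take $0\neq v\in M_\lambda$. Then
$Av$ is a nonzero torsion free $\C[\Omega]$-module. By Theorem \ref{thm:free},
$(\Omega-\omega)Av\neq Av$ for all $\omega$ outside a finite set $E$.

Let $\mu=\lambda+k\alpha$. Put $v'=e^kv$ if $k\geq0$, and $v'=f^{-k}v$ if $k<0$.
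Since $e$ and $f$ are injective and commute with $A$, we have $Av'\simeq Av$. The
module $M$ embeds in $M[e^{-1}]$, and $v'$ generates the latter over $U[e^{-1}]$.
For $N=R_0[h]v'$ we have $N\cap M_\mu=Av'$, so $M_\mu/Av'$ embeds in
$M[e^{-1}]/N$. As $h$ acts on $M_\mu$ by a scalar, Lemma \ref{lem:points} shows
that $M_\mu/Av'$ has bounded $(\Omega-\omega)$-torsion. By Lemma
\ref{lem:descent}, $\Omega-\omega$ is not surjective on $M_\mu$ for
$\omega\notin E$.

Finally, $4fe$ acts on $M_\mu$ as $\Omega-(\mu(h)+1)^2$, and
$(\mu(h)+1)^2\notin E$ for almost all $\mu\in\lambda+\Z\alpha$.
\end{proof}

Theorem \ref{thm:rank1} also limits what localization can achieve. Indeed, it
gives the following at once.

\begin{corollary}
Let $\alpha$ be a continuous root for a simple weight module $M$. Then $M$ is not
a subquotient of any finitely generated $\fg$-module on which $e_\alpha$ and
$e_{-\alpha}$ are both invertible.
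\end{corollary}

\subsection{Examples}

Finite generation cannot be omitted from Theorems \ref{thm:rank1} and
\ref{thm:cusp}, as the skew field of fractions of $U(\fg)$ shows. The next
example shows that the surjectivity hypotheses cannot be weakened by leaving out
one root vector.

\begin{example}
Let $\fg=\fsl(3)$, and let $L$ be the simple module $L_1$ of case $(G3)$ in
\cite[Section 7]{FGR}. It has infinite multiplicities. A basis is given by the
tableaux $T(m,n,k)$ with rows
$$
(a,b,c),\qquad (a+m,\ y+n),\qquad (z+k),
$$
where $m,n,k\in\Z$ and $m\leq0$. The parameters are generic subject to
$a+b+c=-3$. By the Gelfand-Tsetlin formulas, $E_{12}$ and $E_{21}$ shift $k$ by
$\pm1$ with nonzero coefficients, so they are bijective. Moreover
$E_{23}=D+D'$, where $D$ raises $n$ by one with nonzero coefficients, while $D'$
raises $m$ by one and vanishes for $m=0$. The operator $D^{-1}D'$ is locally
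nilpotent, so $E_{23}$ is bijective. The same argument applies to $E_{13}$.

Thus three of the four Chevalley generators, and all positive root vectors, are
bijective on $L$. By Theorem \ref{thm:cusp}, $E_{32}$ is not surjective.
\end{example}

\begin{example}
The $n$th Weyl algebra is a quotient of the enveloping algebra of the Lie algebra
spanned by its elements of degree at most two. This Lie algebra contains the
triple
$$
e=\tfrac12\sum x_i^2,\qquad h=\sum x_i\partial_i+\tfrac n2,\qquad
f=-\tfrac12\sum\partial_i^2 .
$$
So if the Laplacian and the square of the norm are surjective on a finitely
generated module over the Weyl algebra, then both are bijective and the Euler
operator acts locally finitely.
\end{example}

\end{document}
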